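\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\G}{\mathbb G}
\newcommand*{\W}{\mathbb W}
\newcommand*{\V}{\mathbb V}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Hs}{\mathcal H}
\newcommand*{\Ks}{\mathcal K}
\newcommand*{\Ls}{\mathcal L}
\newcommand*{\Nid}{\mathfrak N}
\newcommand*{\Id}{\mathrm{id}}
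\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\diff}{\,\mathrm d}
\newcommand*{\red}{\mathrm r}
\newcommand*{\wot}{\mathbin{\bar\otimes}}

\begin{document}
\title[Haar states and semidirect products]{Haar states and semidirect products for braided compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(B\) be a braided compact quantum group over a locally compact quantum group~\(\G\). We prove that the semidirect product of \(\G\) and~\(B\) is a locally compact quantum group if and only if \(B\) has a faithful Haar state. A Haar state always exists, and becomes faithful on a quotient of~\(B\), if \(\G\) is an Abelian group, a totally disconnected group, or a quantum group with a compact open subgroup. Over the positive quantum \(ax+b\) group, we construct a braided compact quantum group without Haar state.
\end{abstract}

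\maketitle

\section{Introduction}

Let \(\G=(A,\Delta_A)\) be a locally compact quantum group and let \(B\) be a braided compact quantum group over~\(\G\). Thus \(B\) is a unital Yetter--Drinfeld \(\Cst\)-algebra with a comultiplication that takes values in the twisted tensor product \(B\boxtimes B\) and satisfies two cancellation laws. Meyer, Roy and Woronowicz~\cite{MRW16} turn \(A\boxtimes B\) into a \(\Cst\)-bialgebra with cancellation, the semidirect product of \(\G\) and~\(B\). They conclude that it is a quantum group if \(\G\) is compact, because cancellation suffices for unital bialgebras. This argument says nothing about non-compact~\(\G\). For groups, however, compactness of the acting group is irrelevant: if a locally compact group \(G\) acts on a compact group~\(K\), then \(G\ltimes K\) is a locally compact group. So one would like to drop the compactness of~\(\G\). We show that this is possible for many~\(\G\), and impossible in general.

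The deciding property is the existence of a Haar state on~\(B\). If it exists, then it is faithful on a canonical quotient~\(B_\red\), and \(A\boxtimes B_\red\) is a locally compact quantum group. Conversely, if \(A\boxtimes B\) is a locally compact quantum group, then \(B\) has a faithful Haar state (Theorem~\ref{the:criterion}). No regularity of~\(\G\) is assumed.

The Haar state of a compact quantum group is usually found by averaging the convolution powers of a faithful state. Two states on~\(B\) need not define a state on \(B\boxtimes B\), unless one of them is invariant. And if \(\G\) is not compact, there is no obvious invariant state that is faithful. This is a problem already for \(\G=\R\). We replace convolution powers by entangled states on tensor powers of \(A\boxtimes B\). This gives a Haar state on every~\(B\) if \(\G=\R^d\times\G_1\) and \(\G_1\) has a compact open quantum subgroup or, more generally, a compact group-like projection (Theorem~\ref{the:existence}). This class contains all compact and all discrete quantum groups, all locally compact Abelian groups, all totally disconnected groups and their duals, and the complex semisimple quantum groups.

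Some hypothesis on~\(\G\) is needed. The positive quantum \(ax+b\) group has a generator~\(b\) with \(\Delta_A(b)\ge 1\otimes b\). Hence the copies of~\(b\) in a twisted tensor power form a decreasing sequence. Alternating sums of their resolvents stay bounded, however many factors we take. These sums generate a braided compact quantum group \(B\neq\C\) whose generators are primitive (Theorem~\ref{the:example}). It has no Haar state, and \(\C\) is its only quotient whose semidirect product is a locally compact quantum group.

Earlier work on non-compact semidirect products starts from more data. A manageable braided multiplicative unitary is given in \cite{MRW17} and~\cite{Roy}, and a quantum group with projection is given in~\cite{KS}. Over the circle group, Haar states are known to exist; Krajczok and So\l tan~\cite{KrS} discuss this for braided quantum \(\mathrm{SU}(2)\). De Commer and Krajczok announce in~\cite{DK} a theory of braided locally compact quantum groups based on weights. We have not seen that theory, and it may overlap with the ``if'' part of Theorem~\ref{the:criterion}. The ``only if'' part is related to the characterisations of open quantum subgroups in \cite{KKS} and~\cite{KKhS}. The quantum group in our counterexample goes back to~\cite{WZ}; its positive form is treated in \cite{Ip}, \cite{DSSV} and~\cite{DJM}.

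We do not determine all~\(\G\) over which Haar states always exist. For instance, the case of \(\mathrm{SL}(2,\R)\) is left open. Unlike~\cite{MRW16}, we also assume throughout that \(\G\) has Haar weights.

Section~\ref{sec:Haar} introduces Haar states and the reduced quotient. Section~\ref{sec:semidirect} proves the criterion for semidirect products, Section~\ref{sec:existence} the existence theorem, and Section~\ref{sec:example} constructs the counterexample. The appendix fixes notation and states the known results that we use.

\section{Haar states}
\label{sec:Haar}

Let \(\G=(A,\Delta_A)\) be a locally compact quantum group, represented on \(\Hs=L^2(\G)\), with right and left regular representations \(\W\) and~\(\W'\); see Appendix~\ref{app:lcqg}. We write \(X\cdot Y\) for the closed linear span of the products~\(xy\). The \(\Cst\)-algebras \(A\) and~\(B\) are assumed separable.

\begin{definition}[\cite{MRW16}]
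A \emph{braided compact quantum group} over~\(\G\) is a unital Yetter--Drinfeld \(\Cst\)-algebra \((B,\beta,\hat\beta)\) with a unital, equivariant, coassociative \(^*\)-homomorphism \(\Delta_B\colon B\to B\boxtimes B\) such that
\[
\Delta_B(B)\cdot j_1(B)=B\boxtimes B=\Delta_B(B)\cdot j_2(B).
\]
A \emph{quotient} of~\(B\) is a braided compact quantum group with an equivariant surjection from~\(B\) that intertwines the comultiplications.
\end{definition}

We realise \(C=A\boxtimes B\) in \(\Mult(\Comp(\Hs)\otimes B)\), where \(a\in A\) acts by \(a\otimes1\) and \(b\in B\) by the flip of~\(\hat\beta(b)\). We identify \(A\) and~\(B\) with their images. Then \(C=A\cdot B=B\cdot A\), and \(A\subseteq C\) because \(B\) is unital. As in any crossed product,
\begin{equation}
\label{eq:inner}
\hat\beta(b)=\widehat\W(b\otimes1)\widehat\W^*\qquad\text{in }\Mult(C\otimes\hat A).
\end{equation}
We recall the following from \cite[Section~6]{MRW16}. There is a natural injective morphism \(\Psi\colon B\boxtimes B\to\Mult(B\otimes C)\) with \(\Psi j_1(b)=\beta(b)\) and \(\Psi j_2(b)=1\otimes b\). Let \(\delta=\Psi\circ\Delta_B\). There is a coassociative comultiplication~\(\Delta_C\) on~\(C\) that restricts to \(\Delta_A\) on~\(A\) and to \(\delta\) on~\(B\), and
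\begin{equation}
\label{eq:cancel}
(C\otimes1)\cdot\Delta_C(C)=C\otimes C=(1\otimes C)\cdot\Delta_C(C).
\end{equation}
The Podle\'s conditions for \(\Delta_B\) and~\(\beta\) also give
\[
\delta(B)\cdot(1\otimes C)=\beta(B)\cdot(1\otimes C)=B\otimes C.
\]

There are continuous left and right coactions of~\(\G\) on~\(C\), given by
\[
\Delta_L(y)=\W'^*_{12}(1\otimes y)\W'_{12},\qquad
\Delta_R(y)=\W_{13}\,(\Id\otimes\beta)(y)\,\W_{13}^*.
\]
They satisfy \(\Delta_L(b)=1\otimes b\) and \(\Delta_R(b)=\beta(b)\) for \(b\in B\); the second formula is the Yetter--Drinfeld condition. Both agree with~\(\Delta_A\) on \(\Mult(C)\cap A''\), where we write \(A''\) for \(A''\otimes1\). We have
\begin{equation}
\label{eq:relations}
\begin{aligned}
(\Delta_L\otimes\Id)\Delta_C&=(\Id\otimes\Delta_C)\Delta_L,&
(\Delta_C\otimes\Id)\Delta_R&=(\Id\otimes\Delta_R)\Delta_C,\\
(\Delta_R\otimes\Id)\Delta_C&=(\Id\otimes\Delta_L)\Delta_C,&
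(\Delta_L\otimes\Id)\Delta_R&=(\Id\otimes\Delta_R)\Delta_L.
\end{aligned}
\end{equation}
On~\(A\), these all express coassociativity. On~\(B\), the first and the last are clear, and the second is the equivariance of~\(\Delta_B\). The third holds because \(\beta\otimes\Id\) and \(\Id\otimes\Delta_L\) agree on \(\Psi j_1(B)\) and on \(\Psi j_2(B)\).

If a state~\(h\) on~\(B\) is \(\hat\beta\)-invariant, then \(E_h=\Id\otimes h\) is a conditional expectation \(C\to A\) with \(E_h(ba)=h(b)a\).

\begin{definition}
A \emph{Haar state} on~\(B\) is a state~\(h\) that is invariant under \(\beta\) and~\(\hat\beta\) and satisfies
\begin{equation}
\label{eq:Haar}
(h\otimes\Id)\delta(b)=h(b)1,\qquad(\Id\otimes E_h)\delta(b)=h(b)1\qquad\text{for all }b\in B.
\end{equation}
\end{definition}

Evaluating on \(j_1(b)j_2(b')\) shows that \eqref{eq:Haar} means
\[
(h\boxtimes\Id)\Delta_B(b)=h(b)1=(\Id\boxtimes h)\Delta_B(b).
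\]
Two Haar states \(h\) and~\(h'\) are equal: apply \(h\otimes E_{h'}\) to~\(\delta(b)\). Evaluating on products~\(ba\), we see that \(E=E_h\) satisfies
\begin{equation}
\label{eq:E}
(E\otimes\Id)\Delta_C=\Delta_A\circ E=(\Id\otimes E)\Delta_C.
\end{equation}

\begin{proposition}
\label{pro:reduced}
Let \(h\) be a Haar state on~\(B\) with GNS triple \((\pi,\Ls,\Omega)\). Then \(B_\red=\pi(B)\) is a quotient of~\(B\). The vector state of~\(\Omega\) is a Haar state on~\(B_\red\), and it is faithful on~\(B_\red''\).
\end{proposition}

\begin{proof}
The map \(b\Omega\otimes c\mapsto\delta(b)(\Omega\otimes c)\) on the Hilbert module \(\Ls\otimes C\) is isometric by~\eqref{eq:Haar}, and it has dense range. So it defines a unitary \(u\in\Mult(\Comp(\Ls)\otimes C)\) with
\[
(\pi\otimes\Id)\delta(b)=u(\pi(b)\otimes1)u^*,\qquad(\Id\otimes\Delta_C)u=u_{12}u_{13}.
\]
The coactions \(\beta\) and~\(\hat\beta\) are implemented in the same way, so they descend to continuous coactions on~\(B_\red\). If \(\pi(b)=0\), then \((\pi\otimes\Id)\delta(b)=0\). Then \((\pi\boxtimes\pi)\Delta_B(b)=0\) because \(\Psi\) is natural and injective. So \(\Delta_B\) and~\(h\) descend to~\(B_\red\), and they keep their properties.

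Now assume \(B=B_\red\subseteq\Bound(\Ls)\). Then \(C\) acts faithfully on \(\Hs\otimes\Ls\). An element \(b\in B\) acts by \(\Theta(1\otimes b)\Theta^*\), where the unitary~\(\Theta\) implements~\(\hat\beta\) and fixes the vectors \(\xi\otimes\Omega\). Let \(\iota(\xi)=\xi\otimes\Omega\). Then \(E(c)=\iota^*c\iota\), and \(C\iota\Hs\) is total in \(\Hs\otimes\Ls\).

We adapt a computation for compact quantum groups from~\cite{MVD}. For \(c\in C\), let
\[
X(c)=(\Id\otimes E)(u(1\otimes c))=(1\otimes\iota^*)u(1\otimes c\iota).
\]
Equation~\eqref{eq:E} gives \(u_{12}^*(\Id\otimes\Delta_A)X(c)=(\Id\otimes\Id\otimes E)(u_{13}\Delta_C(c)_{23})\). Multiply this on the left by \(d^*\in C\) in the second leg, and apply~\(E\) to that leg:
\begin{equation}
\label{eq:XX}
X(d)_{12}^*\,(\Id\otimes\Delta_A)X(c)=(\Id\otimes E\otimes E)\bigl(u_{13}\,((d^*\otimes1)\Delta_C(c))_{23}\bigr).
\end{equation}
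Let \(x\in B''\) be positive with \(x\Omega=0\). The second equation in~\eqref{eq:Haar} extends to~\(B''\) by normality and gives \((1\otimes\iota^*)u(x\otimes1)u^*(1\otimes\iota)=0\). Hence \((x\otimes1)X(d)^*=0\) for all~\(d\). Now \eqref{eq:XX} and~\eqref{eq:cancel} give \((x\otimes1)X(c)=0\) for all~\(c\). Since \(C\iota\Hs\) is total, \((x\otimes\iota^*)u=0\). So \(x=0\).
\end{proof}

\section{Semidirect products as locally compact quantum groups}
\label{sec:semidirect}

\begin{theorem}
\label{the:criterion}
Let \(B\) be a braided compact quantum group over a locally compact quantum group~\(\G\). The semidirect product \((C,\Delta_C)\) is the reduced \(\Cst\)-bialgebra of a locally compact quantum group if and only if \(B\) has a faithful Haar state~\(h\). Its Haar weights are then \(\varphi_A\circ E_h\) and \(\psi_A\circ E_h\).
\end{theorem}

Together with Proposition~\ref{pro:reduced}, this gives:

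\begin{corollary}
\label{cor:reduced}
If \(B\) has a Haar state, then \(A\boxtimes B_\red\) is a locally compact quantum group.\qed
\end{corollary}

\subsection{From a Haar state to Haar weights}

Let \(h\) be a faithful Haar state. Then \(B=B_\red\), and we use the notation from the proof of Proposition~\ref{pro:reduced}. Define a unitary on \(\Hs\otimes\Ls\otimes\Hs\otimes\Ls\) by
\[
\V=\Theta_{12}\,u_{234}\,\W_{13}\,\Theta_{12}^*.
\]
For \(c=ba\), we have \(c\iota\xi=\Theta(a\xi\otimes b\Omega)\). Since \(u\) and~\(\Theta\) fix all vectors with \(\Omega\) in the second leg, we get
\begin{equation}
\label{eq:V}
\V(c\iota\xi\otimes\zeta)=\Delta_C(c)\,\W_{13}(\iota\xi\otimes\zeta)
\qquad\text{for }\xi\in\Hs,\ \zeta\in\Hs\otimes\Ls.
\end{equation}
This extends to all \(c\in C\). It follows that \(\V(c\otimes1)\V^*=\Delta_C(c)\). So \(\Delta_C\) extends to a normal comultiplication~\(\Delta\) on \(M=C''\).

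The formula \(E(x)=\iota^*x\iota\) defines a normal conditional expectation \(M\to A''\) that satisfies~\eqref{eq:E}. It is faithful because \(M\subseteq\Bound(\Hs)\wot B''\) and \(h\) is faithful on~\(B''\). So \(\varphi=\varphi_A\circ E\) and \(\psi=\psi_A\circ E\) are normal, semifinite and faithful. For \(x\in M_+\) and a normal state~\(\omega\),
\[
\varphi((\omega\otimes\Id)\Delta(x))=\varphi_A\bigl((\omega\otimes\Id)\Delta_A(E(x))\bigr)=\varphi(x).
\]
Similarly, \(\psi\) is right invariant. Thus \((M,\Delta)\) is a locally compact quantum group.

It remains to identify its \(\Cst\)-algebra. The GNS space of~\(\psi\) is \(\Hs\otimes\Ls\), with \(\Lambda(ca)=c\iota\Lambda_A(a)\) for \(c\in M\) and \(a\in\Nid_{\psi_A}\). So \eqref{eq:V} says that \(\V\) is the right regular representation. The slice of its first leg between the vectors \(d^*\iota\eta\) and \(c\iota\xi\) is the slice of \((d\otimes1)\Delta_C(c)\W_{13}\) between \(\iota\eta\) and~\(\iota\xi\). By~\eqref{eq:cancel}, these slices span a dense subspace of \(C\cdot A=C\). This proves the ``if'' part of Theorem~\ref{the:criterion} and the formulas for the weights.

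\subsection{From Haar weights to a Haar state}

Now let \((C,\Delta_C)\) be a locally compact quantum group. Let \(M\) be its von Neumann algebra, with comultiplication~\(\Delta\), Haar weights \(\varphi,\psi\), unitary antipode~\(R\) and scaling group~\(\tau\). Let \(\Lambda\), \(J\) and~\(\V\) be the GNS map and modular conjugation of~\(\psi\) and the right regular representation.

Let \(\lambda\) be the regular representation of~\(C\), and let \(\pi\) be a representation that restricts to a multiple of the regular one on~\(A\). Then \((\pi\otimes\lambda)\Delta_C\) is a multiple of~\(\lambda\). Its restriction to~\(A\) is a multiple of the regular representation of~\(A\), by conjugation with~\(\W\). Hence the weak closure~\(N\) of~\(A\) in~\(M\) is isomorphic to~\(A''\). On~\(N\), the maps \(R\) and~\(\tau_t\) restrict to those of~\(\G\).

\begin{lemma}
\label{lem:semifinite}
The modular group \(\sigma^\psi\) leaves \(N\) invariant, and \(\psi|_N\) is semifinite.
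\end{lemma}

\begin{proof}
By~\eqref{eq:modular}, \((\sigma^\varphi_t\otimes\sigma^\psi_{-t})\Delta(N)=\Delta(N)\). Slicing the first leg gives \(\sigma^\psi_t(N)=N\). Let \(\theta_t=\sigma^\psi_t|_N\), so that \(\Delta\theta_t=(\theta_t\otimes\tau_{-t})\Delta\). This equation shows that \(\psi_A\theta_t\) is right invariant. Applying \(\Id\otimes\varphi_A\) to it gives \(\varphi_A\theta_t=\varphi_A\tau_{-t}\). So \(\theta_t\) multiplies \(\psi_A\) and~\(\varphi_A\) by scalars that are exponential in~\(t\). The same then holds for the modular element~\(\gamma\) of~\(\G\). Smoothing with Gaussians gives non-zero \(\theta\)-analytic elements \(d_0,d_1\in N\) with \(d_1\in\Nid_{\psi_A}\) and \(\theta_{i/2}(d_0)^*\in\Nid_{\varphi_A}\).

Use an approximate unit to choose \(a\in A_+\) such that \(a'=d_1^*(a-\frac12)d_1\) satisfies \(\psi_A(a')>0\). Since \(a\in C\) and \(\psi\) is densely defined on~\(C\), there is \(x_0\in\Nid_\psi\) with \(x_0^*x_0\ge a-\frac12\). Then \(x=x_0d_1\in\Nid_\psi\) and \(x^*x\ge a'\).

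Let \(d=\exp(-(\log\gamma)^2)d_0\). This is \(\theta\)-analytic, and \(\gamma^{1/2}d\) is bounded and non-zero. Let \(z=\theta_{i/2}(d)\theta_{i/2}(d)^*\in N\). The element \(\theta_{i/2}(\exp(-(\log\gamma)^2))\) is a Gaussian function of \(\log\gamma\), hence analytic for~\(\sigma^{\varphi_A}\). So \(\varphi_A(z)<\infty\). Using \(\Lambda(yd)=J\theta_{i/2}(d)^*J\Lambda(y)\) and then~\eqref{eq:JW}, we compute
\begin{align*}
w&\coloneqq(\psi\otimes\Id)\bigl((d^*\otimes1)\Delta(x^*x)(d\otimes1)\bigr)\\
&=(\omega_{\Lambda(x)}\otimes\Id)\bigl(\V^*(JzJ\otimes1)\V\bigr)
=R\bigl((\omega_{J\Lambda(x)}\otimes\Id)\Delta(z)\bigr).
\end{align*}
Thus \(w\in N\) and \(\psi_A(w)=\psi(x^*x)\varphi_A(z)<\infty\).

Let \(\omega\le\psi\) be a normal positive functional, and let \(\omega_d(y)=\omega(d^*yd)\). Then \((\omega_d\otimes\Id)\Delta(a')\le w\), and both sides belong to~\(N\). Applying \(\psi_A\) and~\eqref{eq:gamma} gives \(\omega(d^*\gamma d)\,\psi_A(a')\le\psi_A(w)\). Taking the supremum over~\(\omega\), we see that \(y=d^*\gamma d\in N_+\) is non-zero and \(\psi\)-integrable. The slices \((\Id\otimes\omega)\Delta(y)\in N\) are \(\psi\)-integrable as well, and they have no common kernel (Appendix~\ref{app:lcqg}). So \(\psi|_N\) is semifinite.
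\end{proof}

By Takesaki's Theorem~\cite{Tak}, there is a faithful normal conditional expectation \(E\colon M\to N\) with \(\psi E=\psi\). Let \(e\) be the projection onto the closure of \(\Lambda(\Nid_\psi\cap N)\). The slices \((\Id\otimes\omega)\V\) leave its range invariant, and they span a dense subspace of a \(\Cst\)-algebra. So \(\V\) commutes with \(e\otimes1\). Since \(exe=E(x)e\), this gives \((E\otimes\Id)\Delta=\Delta E\). Then \(E'=RER\) satisfies \((\Id\otimes E')\Delta=\Delta E'\). So \(\Delta E=(E\otimes E')\Delta=\Delta E'\). Hence \(E=E'\), and \(E\) satisfies~\eqref{eq:E}.

Let \(b\in B\) and \(\omega\in N_*\). Then \(y=(\Id\otimes\omega)\Delta(E(b))=(\Id\otimes\omega E)\delta(b)\) belongs both to \(\Mult(A)\) and to~\(B\). So \(\Delta_A(y)=\Delta_L(y)=1\otimes y\), and \(y\) is a scalar. Since \(\omega\) is arbitrary, \(E(b)\) is a scalar~\(h(b)\). This defines a faithful state~\(h\) on~\(B\).

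Since \(E\) is an \(N\)-bimodule map, \eqref{eq:inner} shows that \(h\) is \(\hat\beta\)-invariant, and \(E|_C=E_h\). So \eqref{eq:E} implies~\eqref{eq:Haar}. Finally, \((\delta\otimes\Id)\beta=(\Id\otimes\Delta_R)\delta\) by~\eqref{eq:relations}. Applying \(h\) to the first leg gives \(1\otimes(h\otimes\Id)\beta(b)=h(b)1\). So \(h\) is \(\beta\)-invariant. This finishes the proof of Theorem~\ref{the:criterion}.\qed

\begin{remark}
The proof of Lemma~\ref{lem:semifinite} only needs an inclusion of quantum groups \(N\subseteq M\) with \(A\subseteq C\). By \cite[Theorem~3.3]{KKhS}, its conclusion says that the dual of~\(N\) is an open subgroup of the dual of~\(M\). A criterion of this kind is proved under extra hypotheses in \cite[Section~5]{KKS}.
\end{remark}

\section{Existence of Haar states}
\label{sec:existence}

\begin{theorem}
\label{the:existence}
Let \(\G=\R^d\times\G_1\) with \(d\ge0\). Assume that the \(\Cst\)-algebra of~\(\G_1\) contains a projection \(p\neq0\) with \(\Delta(p)\ge p\otimes p\). Then every braided compact quantum group~\(B\) over~\(\G\) has a Haar state. Hence \(A\boxtimes B_\red\) is a locally compact quantum group.
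\end{theorem}

\begin{example}
For a compact quantum group, take \(p=1\); this is the case treated in~\cite{MRW16}. For a discrete one, take the support of the counit. If a group~\(G\) has a compact open subgroup~\(K\), take the characteristic function of~\(K\) in \(\Cont_0(G)\), or the Haar projection of~\(K\) in \(\Cst_\red(G)\). This covers totally disconnected groups and their duals. It also covers all locally compact Abelian groups, because they are of the form \(\R^d\times G\) with such a~\(G\). The quantum codouble of a compact quantum group contains that quantum group as a compact open subgroup. This covers the complex semisimple quantum groups.
\end{example}

The rest of this section proves Theorem~\ref{the:existence}. First we weaken the goal. Functionals on~\(C\) are extended strictly to~\(\Mult(C)\). Let
\begin{align*}
\mathcal I_R&=\{\mu\in C^*:(\mu\otimes\Id)\Delta_C=(\mu\otimes\Id)\Delta_R\},\\
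\mathcal I_L&=\{\nu\in C^*:(\Id\otimes\nu)\Delta_C=(\Id\otimes\nu)\Delta_L\}.
\end{align*}
For a group \(G\ltimes K\), these are the \(K\)-invariant measures.

\begin{lemma}
\label{lem:fibre}
If both \(\mathcal I_R\) and \(\mathcal I_L\) contain a state, then \(B\) has a Haar state.
\end{lemma}

\begin{proof}
By~\eqref{eq:relations}, \(\mathcal I_R\) is stable under \(\mu\mapsto\mu_\omega=(\mu\otimes\omega)\Delta_R\) and \(\mathcal I_L\) is stable under \(\nu\mapsto(\omega\otimes\nu)\Delta_L\), for \(\omega\in A^*\). The space \(\mathcal I_L\) is also an \(A\)-bimodule. This follows from \(A\otimes A=(A\otimes1)\cdot\Delta_A(A)=\Delta_A(A)\cdot(A\otimes1)\), because \(\Delta_C\) and~\(\Delta_L\) are homomorphisms that agree on~\(A\). So the annihilator of~\(\mathcal I_L\) in \(\Mult(A)\) is an ideal. A positive element~\(y\) of this ideal satisfies \((\Id\otimes\nu)\Delta_A(y)=0\) for a state \(\nu\in\mathcal I_L\), so \(y=0\). Thus \(\mathcal I_L\) separates the points of~\(\Mult(A)\).

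Let \(\mu\in\mathcal I_R\) be a state. For \(\nu\in\mathcal I_L\) and \(b\in B\), we compute \((\mu\otimes\nu)\Delta_C(b)\) in two ways and get
\begin{equation}
\label{eq:Fubini}
\nu\bigl((\mu\otimes\Id)\beta(b)\bigr)=\nu(b).
\end{equation}
The same holds for~\(\mu_\omega\) if \(\omega\) is a state. So \((\mu_\omega\otimes\Id)\beta=(\mu\otimes\Id)\beta\). Since the slices of \(\beta(B)\) span a dense subspace of~\(B\), the states \(\mu_\omega\) and~\(\mu\) agree on~\(B\). That is, \(h=\mu|_B\) is \(\beta\)-invariant. Then \(\mu\in\mathcal I_R\) gives the first equation in~\eqref{eq:Haar}.

Now \eqref{eq:Fubini} says \(\nu(b)=\nu(1)h(b)\). Since \(\mathcal I_L\) is a bimodule, \(\nu(aba')=h(b)\nu(aa')\) for all \(a,a'\in A\). Applying a state in~\(\mathcal I_L\) to the first leg of~\eqref{eq:inner} shows that \(h\) is \(\hat\beta\)-invariant. Every \(\nu\in\mathcal I_L\) satisfies \(\nu=\nu E_h\), so
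\[
(\Id\otimes\nu)(\Id\otimes E_h)\delta(b)=(\Id\otimes\nu)\Delta_L(b)=h(b)\nu(1)1.
\]
This gives the second equation in~\eqref{eq:Haar} because \(\mathcal I_L\) separates points.
\end{proof}

\begin{lemma}
\label{lem:first_leg}
\(\Mult(C)\cap(\Bound(\Hs)\otimes1)\subseteq A''\).
\end{lemma}

\begin{proof}
Let \(X\) be the left regular representation of the dual of~\(\G\). Its second leg generates~\(A'\). The equation \((\Id\otimes\hat\beta)(y)=X_{31}^*(y\otimes1)X_{31}\) holds for \(y\in A\) and for \(y\in B\), hence on \(\Mult(C)\). If \(y=y_0\otimes1\), it says that \(y_0\) commutes with~\(A'\).
\end{proof}

\subsection{States that are nearly products at every site}

Write \(\Hs=L^2(\R^d)\otimes L^2(\G_1)\) and \(s=1\otimes p\in\Mult(A)\). Let \(\Delta^{(j)}\) be the iterated comultiplication with values in \(j\) tensor factors. Let \(n\) run through the powers of~\(2\), starting at~\(4\).

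\begin{lemma}
\label{lem:states}
There are \(a_0\in A_+\), a norm compact set~\(\mathcal S\) of normal states on \(\Bound(\Hs)\) with support~\(s\), normal states \(\omega_n\) on \(\Bound(\Hs^{\otimes n})\), and numbers \(\varepsilon_n>0\) with \(n\varepsilon_n\to\infty\), with the following property. For \(1<k<n\) and every positive operator~\(v\) on \(\Hs^{\otimes n}\), there is a normal product state \(\omega'\otimes\nu\otimes\omega''\) on \(\Hs^{\otimes(k-1)}\otimes\Hs\otimes\Hs^{\otimes(n-k)}\) with \(\nu\in\mathcal S\) and
\[
\omega'(\Delta^{(k-1)}(a_0))\ge1,\qquad\omega''(\Delta^{(n-k)}(a_0))\ge1,\qquad
(\omega'\otimes\nu\otimes\omega'')(v)\le\omega_n(v)/\varepsilon_n.
\]
\end{lemma}

\begin{proof}
We shall write \(\omega_n\), for each~\(k\), as an average of product states, in such a way that those satisfying the conditions on \(\nu\), \(\omega'\) and~\(\omega''\) have weight at least~\(\varepsilon_n\). This implies the last inequality for one of them. Such decompositions may be tensored together. So it suffices to treat \(\G_1\) and~\(\R\) separately, provided that \(1/\varepsilon_n\) is polynomial in \(\log n\).

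For \(\G_1\), let \(\nu\) be a normal state with support~\(p\). Since \(\Delta^{(j)}(p)\ge p^{\otimes j}\), we may take \(\omega_n=\nu^{\otimes n}\), \(a_0=p\) and \(\varepsilon_n=1\).

For \(\R\), let \(n=2^m\). We use a dyadic form of the Sobolev norm of order~\(\frac12\). For \(u\in\R^n\) and a dyadic interval \(I\subseteq I_0=\{1,\dotsc,n\}\), let \(u_I\) be the mean of~\(u\) over~\(I\). For \(I\neq I_0\), let \(I^+\) be the dyadic parent of~\(I\). Let
\[
q(u)=u_{I_0}^2+\sum_{I\neq I_0}(u_I-u_{I^+})^2.
\]
Telescoping gives \(\lVert u\rVert_\infty^2\le(m+1)q(u)\). Let \(J\subseteq I_0\) be any interval. For at most \(4m\) dyadic intervals~\(I\), the parent \(I^+\) meets both \(J\) and its complement. So \(q(1_Ju)\le q(u)+(16m+1)\lVert u\rVert_\infty^2\). With \(\kappa=35m^2\), we get
\[
u_k^2\le\kappa q(u),\qquad q(1_Ju)\le\kappa q(u),\qquad q(1_J)\le\kappa.
\]
Hence the form
\[
q_k(u)=\kappa^{-1}q(1_{<k}u)+u_k^2+\kappa^{-1}q(1_{>k}u)
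\]
satisfies \((3\kappa)^{-1}q\le q_k\le3\kappa q\). The dual forms satisfy \(q_k^*\le3\kappa q^*\), and \(q^*(1_{\{k\}})\le\kappa\).

Let \(x_j\) and~\(y_j\) be the position and momentum operators on \(L^2(\R^n)\). For positive definite forms \(f,g\) with \(g\ge f^*\), there is a faithful normal Gaussian state~\(\omega_{f,g}\) with
\[
\omega_{f,g}\bigl(e^{i(u\cdot x+u'\cdot y)}\bigr)=e^{-f(u)/2-g(u')/2}.
\]
Indeed, in suitable linear coordinates it is a tensor product of thermal states. Let \(\omega_n=\omega_{3\kappa q,3\kappa q^*}\). Comparing characteristic functions shows that \(\omega_n\) is the average of the translates of \(\omega_{q_k,q_k^*}\) by a centred Gaussian vector \((\xi,\eta)\in\R^n\times\R^n\) with covariance \((3\kappa q-q_k)\oplus(3\kappa q^*-q_k^*)\). All these translates are product states \(\omega'\otimes\nu\otimes\omega''\) because \(q_k\) is block diagonal.

The four variables \(\sum_{j<k}\xi_j\), \(\sum_{j>k}\xi_j\), \(\xi_k\) and~\(\eta_k\) have variance at most \(3\kappa^2\). By \v Sid\'ak's inequality~\cite{Sid}, they all lie in \([-1,1]\) with probability at least \(\varepsilon_n=c\kappa^{-4}\), for an absolute constant \(c>0\). In that event, \(\nu\) is a translate of the fixed state \(\omega_{1,1}\) on \(L^2(\R)\) by a vector in \([-1,1]^2\). These translates form a norm compact set of faithful states. In the state~\(\omega'\), the sum \(\sum_{j<k}x_j\) has mean in \([-1,1]\) and variance \(q_k(1_{<k})\le1\). The same holds for \(\sum_{j>k}x_j\) and~\(\omega''\). So any \(a_0\in\Cont_0(\R)_+\) with \(a_0\ge2\) on \([-3,3]\) works.
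\end{proof}

\subsection{Proof of the existence theorem}

Fix a faithful state~\(\rho\) on~\(B\), with GNS space~\(\Ls\) and cyclic vector~\(\Omega\). Represent \(C^{\otimes n}\) on \(\Hs^{\otimes n}\otimes\Ls^{\otimes n}\), and let \(\iota_n(\xi)=\xi\otimes\Omega^{\otimes n}\). Let \(e_j\) be the projection onto~\(\Omega\) in the \(j\)th copy of~\(\Ls\). As for martingale differences, the projections \(f_k=e_1\dotsm e_{k-1}(1-e_k)\) are mutually orthogonal. Hence the positive operators
\[
v_k(c)=\iota_n^*\,\Delta_C^{(n)}(c)^*f_k\,\Delta_C^{(n)}(c)\,\iota_n
\]
satisfy \(\sum_kv_k(c)\le\lVert c\rVert^2\). Let \((c_l)_{l\ge1}\) be dense in the unit ball of~\(C\), and let \(v_k=\sum_l2^{-l}v_k(c_l)\). There is \(k=k(n)\) with \(1<k<n\) and \(\omega_n(v_k)\le1/(n-2)\). Lemma~\ref{lem:states} gives product states with
\begin{equation}
\label{eq:small}
(\omega_n'\otimes\nu_n\otimes\omega_n'')(v_k(c))\to0\qquad\text{for all }c\in C.
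\end{equation}
Define states on~\(C\) by
\[
\mu_n'=(\omega_n'\otimes\rho^{\otimes(k-1)})\Delta_C^{(k-1)},\qquad
\mu_n''=(\omega_n''\otimes\rho^{\otimes(n-k)})\Delta_C^{(n-k)}.
\]
Both are at least~\(1\) on \(a_0\in A\subseteq C\). After passing to a subsequence, \(\nu_n\to\nu\in\mathcal S\) in norm, and \(\mu_n'\) converges weakly to a positive functional \(\mu'\neq0\).

Fix \(T\in\Bound(\Hs)\) and \(b\in B\) with \(\rho(b)=0\). Define functionals on~\(C\) by \(\chi_n(c)=(\nu_n\otimes\rho)((T\otimes b)c)\), with norm limit~\(\chi\). For \(x\in C\), let \(Y\) act by \(T\otimes b\) at site~\(k\) and by \(\Delta_C^{(n-k)}(x)\) at the later sites. Then \(\iota_n^*Y=\iota_n^*Yf_k\). The Cauchy--Schwarz inequality and~\eqref{eq:small} give
\begin{multline*}
(\mu_n'\otimes\chi_n\otimes\mu_n'')(\Delta_C\otimes\Id)\bigl((1\otimes x)\Delta_C(c)\bigr)\\
=(\omega_n'\otimes\nu_n\otimes\omega_n'')\bigl(\iota_n^*Yf_k\Delta_C^{(n)}(c)\iota_n\bigr)\to0.
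\end{multline*}
These functionals are uniformly bounded. So \eqref{eq:cancel} allows us to replace \((1\otimes x)\Delta_C(c)\) by \(c\otimes a_0\). This gives \((\mu_n'\otimes\chi_n)\Delta_C(c)\to0\). Since \((\Id\otimes\chi)\Delta_C(c)\in C\), we get \(\chi(Z(c))=0\) for
\[
Z(c)=(\mu'\otimes\Id)\Delta_C(c).
\]
This holds for all \(T\) and~\(b\). Since \(\rho\) is faithful, the slice of \((T\otimes1)Z(c)\) by~\(\nu\) is a scalar in~\(B\) for each~\(T\). Since \(\nu\) has support~\(s\), this means \(Z(c)s\in\Bound(\Hs)\otimes1\). So \(Z(c)s\in A''\) by Lemma~\ref{lem:first_leg}.

Next we remove~\(s\). We have \(\Delta_RZ=(Z\otimes\Id)\Delta_R\) by~\eqref{eq:relations}. So the Podle\'s condition for~\(\Delta_R\) gives \(Z(c)\otimes a\in(1\otimes A)\cdot\Delta_R(Z(C))\) for \(a\in A\). Multiplying on the right by \(\Delta_R(s)=\Delta_A(s)\), we get \((Z(c)\otimes a)\Delta_A(s)\in A''\wot A''\). Thus \(Z(c)y\in A''\) for all slices \(y=(\Id\otimes\omega)\Delta_A(s)\). These have no common kernel, so they generate a weakly dense right ideal in~\(A''\). Therefore \(Z(c)\in A''\).

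Let \(\omega\) be a normal state on~\(A''\). Then \(\tilde Z(c)=(\omega\otimes\Id)\Delta_L(Z(c))\) is a slice of \(\Delta_A(Z(c))\), so it belongs to \(\Mult(A)\). The positive functional \(\mu=\mu'\circ\tilde Z\) has norm \(\lVert\mu'\rVert^2\neq0\). By~\eqref{eq:relations},
\[
(\mu\otimes\Id)\Delta_C(c)=(\mu'\otimes\Id)\Delta_C(\tilde Z(c)),\qquad
(\mu\otimes\Id)\Delta_R(c)=(\mu'\otimes\Id)\Delta_R(\tilde Z(c)).
\]
The right sides are equal because \(\Delta_C=\Delta_R\) on \(\Mult(A)\). So \(\mathcal I_R\) contains a state.

Lemma~\ref{lem:states} and the equations \eqref{eq:cancel} and~\eqref{eq:relations} are symmetric under reversing the order of the tensor factors and exchanging \(\Delta_L\) and~\(\Delta_R\). So the same argument with \(f_k=(1-e_k)e_{k+1}\dotsm e_n\) gives a state in~\(\mathcal I_L\). Lemma~\ref{lem:fibre} and Corollary~\ref{cor:reduced} finish the proof of Theorem~\ref{the:existence}.\qed

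\section{A braided compact quantum group without Haar state}
\label{sec:example}

Fix \(0<\hbar<\pi\). Let \(Q\) and~\(P\) be the position and momentum operators on \(\Hs_0=L^2(\R)\), normalised by \(e^{itP}Qe^{-itP}=Q+\hbar t\). Let \(a=e^P\) and \(b=e^Q\). The \emph{positive quantum \(ax+b\) group} is the locally compact quantum group~\(\G\) with \(A''=\Bound(\Hs_0)\) and
\begin{equation}
\label{eq:axb}
\Delta_A(a)=a\otimes a,\qquad\Delta_A(b)=b\otimes a\boxplus1\otimes b,
\end{equation}
where \(\boxplus\) is the form sum. Up to flipping the comultiplication, it is the rank one case of \cite[Theorem~A]{DJM}; see also \cite{Ip} and~\cite{DSSV}.

\begin{theorem}
\label{the:example}
There is a braided compact quantum group \(B\neq\C\) over the positive quantum \(ax+b\) group that is generated as a unital \(\Cst\)-algebra by elements~\(v\) with \(\Delta_B(v)=j_1(v)+j_2(v)\).
\end{theorem}

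\begin{corollary}
This \(B\) has no Haar state. If \(B'\) is a quotient of~\(B\) such that \(A\boxtimes B'\) is a locally compact quantum group, then \(B'=\C\).
\end{corollary}

\begin{proof}
Let \(h\) be a Haar state on a quotient~\(B'\), and let \(v\in B'\) be the image of a generator. Then \(h(v)1=(h\boxtimes\Id)\Delta_{B'}(v)=h(v)1+v\), so \(v=0\). Thus \(B'=\C\). Now use Theorem~\ref{the:criterion}.
\end{proof}

\subsection{The quantum group and its adjoint coaction}

We equip the von Neumann algebra~\(A''\) with the coactions \(\beta=\Delta_A\) and \(\hat\beta(x)=\widehat\W(x\otimes1)\widehat\W^*\). They satisfy the Yetter--Drinfeld condition by the pentagon equation. Let \(F\) be the quantum exponential function (Appendix~\ref{app:qexp}). Let
\[
\hat P=P-Q,\qquad\hat Q=-Q,\qquad\hat a=e^{\hat P},\qquad
\chi=e^{(i/\hbar)\hat P\otimes P},\qquad\W_0=\chi\,F(a^{-1}\otimes b).
\]
Then \(e^{it\hat P}\hat Qe^{-it\hat P}=\hat Q-\hbar t\). Let \(\mathcal C=\Cont_0([-\infty,\infty))\). The following description of~\(\G\) is known in essence (compare \cite{WZ} and~\cite{Ip}). We check it in our conventions.

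\begin{lemma}
\label{lem:axb}
There is a faithful normal representation of \(\hat A''\) on~\(\Hs_0\) in which \(\W\) becomes~\(\W_0\). In this representation,
\begin{gather}
\label{eq:adjoint}
\hat\beta(b^{-1})=b^{-1}\otimes\hat a\boxplus1\otimes b^{-1},\\
\label{eq:algebras}
A=\mathcal C(Q)\cdot\Cont_0(P),\qquad\hat A=\mathcal C(\hat Q)\cdot\Cont_0(\hat P).
\end{gather}
In particular, \(A\) and~\(\hat A\) both contain \(\Comp=\Comp(\Hs_0)\).
\end{lemma}

\begin{proof}
Conjugation by~\(\chi\) maps \(a\otimes1\), \(b\otimes1\) and \(1\otimes b\) to \(a\otimes a\), \(b\otimes a\) and \(\hat a\otimes b\). By~\eqref{eq:qexp_sum}, conjugation by \(F(a^{-1}\otimes b)\) fixes \(a\otimes1\) and maps \(b\otimes1\) to \(b\otimes1\boxplus\hat a^{-1}\otimes b\). So \(\W_0\) implements~\eqref{eq:axb}. By~\eqref{eq:qexp_mult},
\[
(\Id\otimes\Delta_A)\W_0=\chi_{12}\chi_{13}F(a^{-1}\otimes b\otimes a)F(a^{-1}\otimes1\otimes b)=(\W_0)_{12}(\W_0)_{13}.
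\]
Thus \(\W_0\) is a corepresentation that implements~\(\Delta_A\). This gives \(\W_{12}^*(\W_0)_{23}\W_{12}=\W_{13}(\W_0)_{23}\), and the right side is equivalent to a multiple of~\(\W\). So \(\W_0\) is quasi-equivalent to~\(\W\), which is the first claim. Equation~\eqref{eq:adjoint} is the flip of
\[
\W_0^*(1\otimes b^{-1})\W_0=F(a^{-1}\otimes b)^*(\hat a\otimes b^{-1})F(a^{-1}\otimes b)=\hat a\otimes b^{-1}\boxplus b^{-1}\otimes1.
\]

Diagonalise \(-P\) in the first leg of~\(\W_0\). Then \(\chi\) is a translation by the operator~\(P\) in the second leg. So the slices of the first leg between vectors \(\eta,\eta'\in\Cont_{\mathrm c}(\R)\) are \(\int\overline{\eta(w+P)}\,\eta'(w)F(e^{w+Q})\diff w\). Their closed linear span is that of the operators \(f(P)F_\phi(Q)\), where \(f\in\Cont_0(\R)\), \(\phi\in L^1(\R)\) and \(F_\phi(v)=\int\phi(w)F(e^{w+v})\diff w\). By~\eqref{eq:asymptotic} and the Riemann--Lebesgue Lemma, \(F_\phi\in\mathcal C\) and \(F_\phi(-\infty)=\int\phi\).

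Let \(A_0=\mathcal C(Q)\cdot\Cont_0(P)\); this is an extension of \(\Cont_0(\R)\) by~\(\Comp\). We have shown that \(A\subseteq A_0\) and \(A+\Comp=A_0\). The functions~\(F_\phi\) separate the points of~\(\R\), so \(A\) acts irreducibly. It is not commutative, so it meets~\(\Comp\) non-trivially. Hence it contains~\(\Comp\), and \(A=A_0\).

Slicing the other leg gives \(\hat A=\mathcal C(-P)\cdot\Cont_0(\hat P)\) in the same way. Since \(\hat Q=-P+\hat P\), a unitary function of~\(\hat P\) conjugates \(-P\) to~\(\hat Q\). This unitary is a multiplier of~\(\hat A\), so we get~\eqref{eq:algebras}.
\end{proof}

Define functions on~\(\R\) by
\[
r(v)=(1+e^v)^{-1},\qquad g(v)=1/F(e^{v+i\hbar/2}).
\]
Then \(g\in\mathcal C\), \(g(-\infty)=1\) and \(\lvert g\rvert^2=r\). We write \(g_t=1\otimes g(Q-t)\) and \(\hat g_t=1\otimes\bar g(\hat Q+t)\) for \(t\in\R\).

\begin{lemma}
For all \(t\in\R\),
\begin{equation}
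\label{eq:resolvent}
\begin{aligned}
\beta(r(Q-t))&=g_t\,r(Q\otimes1+1\otimes P-t)\,g_t^*,\\
\hat\beta(r(\hat Q+t))&=\hat g_t\,r(\hat Q\otimes1+1\otimes\hat P+t)\,\hat g_t^*.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The function~\(g\) is bounded and holomorphic on the strip \(-\hbar/2\le\operatorname{Im}v\le0\). It has modulus~\(1\) on the lower boundary, and \(1/g\) grows at most exponentially on the strip. Hence \(g(Q)\) maps the domain \(\mathcal D\) of~\(a^{1/2}\) into itself, and \(a^{1/2}g(Q)\zeta=F(b)^*a^{1/2}\zeta\) for \(\zeta\in\mathcal D\). Moreover, \((1+b)^{1/2}g(Q)\) is unitary.

We claim that \(g(Q)\mathcal D\) is the whole intersection of the domains of \(a^{1/2}\) and~\(b^{1/2}\). Let \(\eta\) belong to both. The function \(e^{-\varepsilon v^2}/g(v)\) is bounded on the strip. So \(\zeta_\varepsilon=e^{-\varepsilon Q^2}g(Q)^{-1}\eta\in\mathcal D\) and \(a^{1/2}\zeta_\varepsilon=e^{-\varepsilon(Q-i\hbar/2)^2}F(b)a^{1/2}\eta\). Both vectors converge for \(\varepsilon\to0\). Thus \(g(Q)^{-1}\eta\in\mathcal D\), as claimed.

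For a scalar \(x>0\), the operator \(g(Q)\) therefore transforms the quadratic form of \(1+(xa\boxplus b)\) into that of \(1+xa\), including the domains. Hence
\[
\bigl(1+(xa\boxplus b)\bigr)^{-1}=g(Q)(1+xa)^{-1}g(Q)^*.
\]
Replace \(b\) and~\(x\) by \(e^{-t}b\) and~\(e^{-t}x\), and integrate over the spectrum of the first leg in~\eqref{eq:axb}. This gives the first formula. The pair \((\hat P,\hat Q)\) is antiunitarily equivalent to \((P,Q)\). So the second formula follows from~\eqref{eq:adjoint} in the same way.
\end{proof}

\subsection{Bounded primitive elements}

Choose a faithful normal representation of~\(A''\) on a separable Hilbert space~\(\Ks\) in which \(\beta\) and~\(\hat\beta\) are implemented by a compatible pair of corepresentations. For instance, take the regular covariant representation for the coaction of the codouble. The braiding gives \(m\) normal equivariant embeddings \(A''\to\Bound(\Ks^{\otimes m})\); see Appendix~\ref{app:YD}. Let \(Q_1,\dotsc,Q_m\) be the images of~\(Q\).

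\begin{lemma}
\label{lem:monotone}
\(r(Q_k-t)\le r(Q_{k+1}-t)\) for \(1\le k<m\), and equality does not hold.
\end{lemma}

\begin{proof}
By associativity, we may assume \(m=2\). After amplification, the two operators are simultaneously unitarily equivalent to \(\beta(r(Q-t))_{13}\) and \(\hat\beta(r(Q-t))_{23}\) on \(\Ks\otimes\Ks\otimes\Hs_0\). Since \(r(Q-t)=1-r(\hat Q+t)\), equation~\eqref{eq:resolvent} gives
\[
\beta(r(Q-t))\le g_tg_t^*=1\otimes r(Q-t)=1-\hat g_t\hat g_t^*\le\hat\beta(r(Q-t)).
\]
The first inequality is not an equality because \(r<1\) and \(g\) has no zeros.
\end{proof}

Let \(\Ls_n=\Ks^{\otimes2n}\) and \(\Ls=\bigoplus_{n\ge0}\Ls_n\). Define
\[
y_n(t)=\sum_{k=1}^n\bigl(r(Q_{2k}-t)-r(Q_{2k-1}-t)\bigr)\in\Bound(\Ls_n).
\]
By Lemma~\ref{lem:monotone}, \(0\le y_n(t)\le r(Q_{2n}-t)-r(Q_1-t)\le1\) for all \(n\ge1\). So \(y(t)=\bigoplus_ny_n(t)\) is a bounded, strongly continuous, non-zero family of operators on~\(\Ls\). For \(\phi\in L^1(\R)\), let \(y_\phi=\int\phi(t)y(t)\diff t\). Let \(Y\) be the norm closure of the set of all~\(y_\phi\). It is a non-zero, separable, self-adjoint subspace. We define
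\[
B=\Cst(1,Y)\subseteq\Bound(\Ls).
\]

We also write \(\beta\) and~\(\hat\beta\) for conjugation by the two corepresentations on~\(\Ls\). Since the embeddings are equivariant, \eqref{eq:resolvent} gives
\begin{equation}
\label{eq:coaction_y}
\beta(y(t))=g_t\,y(t-P)\,g_t^*,\qquad\hat\beta(y(t))=\hat g_t\,y(t+\hat P)\,\hat g_t^*.
\end{equation}
Here \(y(t-P)\) is the operator on \(\Ls\otimes\Hs_0\) with fibres \(y(t-x)\) over the points~\(x\) of the spectrum of~\(P\). The constant terms in the formula for~\(\hat\beta\) cancel in the differences that define~\(y_n\).

\begin{lemma}
\label{lem:Podles}
\(\beta(Y)\cdot(1\otimes A)=Y\otimes A\) and \(\hat\beta(Y)\cdot(1\otimes\hat A)=Y\otimes\hat A\).
\end{lemma}

\begin{proof}
Let \(\beta_0(y_\phi)=\int\phi(t)y(t-P)\diff t\). This is the bounded, norm continuous, \(Y\)-valued function \(x\mapsto y_{\phi(\cdot+x)}\), evaluated at~\(P\). By a partition of unity argument, the elements \(\beta_0(y_\phi)(1\otimes f(P))\) span a dense subspace of \(Y\otimes\Cont_0(P)\). Hence the elements \(\beta_0(y_\phi)(1\otimes c)\) with \(c\in A\) span a dense subspace of \(Y\otimes A\), and similarly with \(\Comp\) instead of~\(A\).

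The map \(t\mapsto g_t\) is norm continuous. So \eqref{eq:coaction_y} shows that, for \(\phi\in\Cont_{\mathrm c}(\R)\), the element \(\beta(y_\phi)\) is a norm limit of finite sums \(\sum_lg_{t_l}\beta_0(y_{\phi_l})g_{t_l}^*\) with \(\sum_l\phi_l=\phi\). Since \(g(-\infty)=1\), equation~\eqref{eq:algebras} shows that \(g(Q-t)-1\) and its adjoint multiply \(A\) into~\(\Comp\). Therefore,
\[
(\beta(y_\phi)-\beta_0(y_\phi))(1\otimes A)\subseteq Y\otimes\Comp.
\]
This gives \(\beta(Y)\cdot(1\otimes A)\subseteq Y\otimes A\). It also reduces the reverse inclusion to the claim \(Y\otimes\Comp\subseteq\beta(Y)\cdot(1\otimes\Comp)\).

First we show that the slices \((\Id\otimes\omega)\beta(v)\), for \(v\in Y\) and normal~\(\omega\), span a dense subspace of~\(Y\). They belong to~\(Y\) by the inclusion just proved. Let \(\xi\) be a unit vector and \(\xi_n=e^{inP}\xi\). Then \(g(Q-t)^*\xi_n-\xi_n\to0\) for each~\(t\). So \((\Id\otimes\omega_{\xi_n})\beta(y_\phi)\) converges in norm to \((\Id\otimes\omega_\xi)\beta_0(y_\phi)\). This tends to~\(y_\phi\) as the spectral measure of~\(P\) in~\(\xi\) concentrates at~\(0\).

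The last step resembles the arguments about continuous coactions in~\cite{BSV}. Let \(\mathcal X\) be the closed linear span of the operators \(\beta(v)(1\otimes\lvert\xi\rangle)\) for \(v\in Y\) and \(\xi\in\Hs_0\). Replace \(v\) by a slice of \(\beta(v)\) and use the coaction identity. We see that \(\mathcal X\) contains
\[
(1\otimes1\otimes\langle\eta\rvert)\,(\W_0)_{23}\,\beta(v)_{12}\,(\W_0)_{23}^*\,(1\otimes\lvert\zeta\rangle)
\]
for elementary tensors \(\zeta\), hence for all \(\zeta\in\Hs_0\otimes\Hs_0\). Taking \(\zeta=\W_0(\xi\otimes\eta')\), we get \((1\otimes\hat A)\mathcal X\subseteq\mathcal X\). Since \(\Comp\subseteq\hat A\), the space \(\mathcal X\) contains \((\Id\otimes\omega)\beta(v)\otimes\lvert\xi\rangle\) for all \(\omega,v,\xi\). So it contains \(Y\otimes\lvert\xi\rangle\) for all~\(\xi\). This proves the claim.

The same proof works for~\(\hat\beta\). It uses \((\hat P,\hat Q,\bar g)\), the vectors \(e^{-in\hat P}\xi\), the dual of~\(\W_0\), and \(\Comp\subseteq A\).
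\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:example}}]
Let \(Y_m\) be the closed linear span of the products of at most~\(m\) elements of~\(Y\), with \(Y_0=\C1\). By Lemma~\ref{lem:Podles} and induction, each~\(Y_m\) satisfies both Podle\'s conditions. Hence so does~\(B\). Thus \(B\) is a Yetter--Drinfeld \(\Cst\)-algebra with a faithful covariant representation on~\(\Ls\). We may therefore realise \(B\boxtimes B\) on
\[
\Ls\otimes\Ls=\bigoplus_{n,m}\Ls_n\otimes\Ls_m=\bigoplus_{n,m}\Ls_{n+m}.
\]
Each \(x\in B\) is block diagonal, \(x=\bigoplus_nx_n\). Define \(\Delta_B(x)=\bigoplus_{n,m}x_{n+m}\). This is a unital, injective, equivariant \(^*\)-homomorphism. The associativity of the embeddings gives \(y_{n+m}(t)=j_1(y_n(t))+j_2(y_m(t))\). So
\[
\Delta_B(v)=j_1(v)+j_2(v)\qquad\text{for all }v\in Y.
\]
Hence \(\Delta_B\) maps into \(B\boxtimes B\) and is coassociative.

It remains to check the cancellation laws. We show \(j_2(Y_m)\cdot j_1(B)\subseteq\Delta_B(B)\cdot j_1(B)\) by induction on~\(m\). The case \(m=0\) is trivial. For \(v\in Y\) and \(w\in Y_m\), we have \(j_2(vw)=\Delta_B(v)j_2(w)-j_1(v)j_2(w)\). By~\eqref{eq:subspaces}, \(j_1(v)j_2(w)\in j_2(Y_m)\cdot j_1(B)\). So \(j_2(vw)j_1(B)\subseteq\Delta_B(B)\cdot j_2(Y_m)\cdot j_1(B)\), and the induction hypothesis applies. Thus \(\Delta_B(B)\cdot j_1(B)=B\boxtimes B\). Exchanging \(j_1\) and~\(j_2\) gives the other law.
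\end{proof}

\appendix

\section{Preliminaries}

\subsection{Locally compact quantum groups}
\label{app:lcqg}

The results here are from \cite{KV00} and~\cite{KV03}; the conventions for duals are those of~\cite{MRW16}. A locally compact quantum group is a von Neumann bialgebra with left and right invariant normal semifinite faithful weights \(\varphi\) and~\(\psi\). They are unique up to scalars. We normalise \(\varphi=\psi R\), where \(R\) is the unitary antipode. Let \(\Nid_\psi=\{x:\psi(x^*x)<\infty\}\), with GNS map~\(\Lambda\) into~\(\Hs\).

The right regular representation is defined by \(((\Id\otimes\omega)\W)\Lambda(x)=\Lambda((\Id\otimes\omega)\Delta(x))\). Its slices span dense subspaces of the \(\Cst\)-algebras \(\hat A\) and~\(A\), and \(\W\in\Mult(\hat A\otimes A)\). The weights are densely defined on~\(A\). The dual has the bicharacter \(\widehat\W=\W_{21}^*\). The left regular representation \(\W'\in\Mult(A\otimes\Comp(\Hs))\) has a second leg that generates~\(\hat A'\). We have
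\[
\Delta(y)=\W(y\otimes1)\W^*=\W'^*(1\otimes y)\W'\qquad\text{for }y\in A''.
\]
Hence normal slices of either leg of~\(\Delta(y)\) belong to \(\Mult(A)\). If \(\Delta(y)\in1\otimes A''\), then \(y\) is a scalar.

By invariance, \((\omega\otimes\Id)\Delta\) and \((\Id\otimes\omega)\Delta\) are faithful on~\(A''\) for a normal state~\(\omega\). They are faithful on \(\Mult(A)\) for any state~\(\omega\) on~\(A\). So for a non-zero \(y\in A''_+\), the slices \((\Id\otimes\omega)\Delta(y)\) with \(\omega\ge0\) have no common kernel, and the same holds for the other leg.

The scaling group~\(\tau\) multiplies \(\varphi\) by exponential scalars, and
\begin{gather}
\label{eq:modular}
\Delta\tau_t=(\sigma^\varphi_t\otimes\sigma^\psi_{-t})\Delta,\qquad
\Delta\sigma^\psi_t=(\sigma^\psi_t\otimes\tau_{-t})\Delta,\\
\label{eq:JW}
(J\otimes\hat J)\W(J\otimes\hat J)=\W^*,\qquad R(y)=\hat Jy^*\hat J,
\end{gather}
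where \(J\) and~\(\hat J\) are the modular conjugations. A morphism that intertwines comultiplications also intertwines \(R\) and~\(\tau\) \cite[Proposition~5.45]{KV00}. The modular element~\(\gamma\) is the Radon--Nikodym derivative of~\(\varphi\) with respect to~\(\psi\). The group \(\sigma^\varphi\) multiplies it by exponential scalars. If \(y\) is \(\psi\)-integrable and \(\omega\) is a normal positive functional with \(\omega(\gamma)<\infty\), then \((\omega\otimes\Id)\Delta(y)\) is \(\psi\)-integrable and
\begin{equation}
\label{eq:gamma}
\psi((\omega\otimes\Id)\Delta(y))=\omega(\gamma)\psi(y).
\end{equation}

\subsection{Twisted tensor products}
\label{app:YD}

We follow \cite{MRW14} and~\cite{MRW16}; see~\cite{DK} for von Neumann algebras. A Yetter--Drinfeld \(\Cst\)-algebra~\(X\) carries injective right coactions \(\beta\) of~\(A\) and \(\hat\beta\) of~\(\hat A\). They satisfy the Podle\'s conditions \(\beta(X)\cdot(1\otimes A)=X\otimes A\) and \(\hat\beta(X)\cdot(1\otimes\hat A)=X\otimes\hat A\), and the Yetter--Drinfeld condition
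\[
(\hat\beta\otimes\Id)\beta(x)=\W_{23}\,\bigl((\beta\otimes\Id)\hat\beta(x)\bigr)_{132}\,\W_{23}^*.
\]
Such a pair is the same as a coaction of the quantum codouble. Corepresentations of the codouble are the same as \emph{compatible} pairs \((U,V)\) of corepresentations of \(A\) and~\(\hat A\). They form a braided monoidal category.

Let \(A\) and~\(\hat A\) act on a common Hilbert space in such a way that \(\W\) satisfies the pentagon equation. Given compatible pairs on \(\Ks_1\) and~\(\Ks_2\), there is a unique unitary~\(Z\) on \(\Ks_1\otimes\Ks_2\) with \(U^1_{13}V^2_{23}Z_{12}=V^2_{23}U^1_{13}\). The normal embeddings
\[
j_1(x)=x\otimes1,\qquad j_2(y)=Z(1\otimes y)Z^*
\]
of \(\Bound(\Ks_1)\) and \(\Bound(\Ks_2)\) are equivariant. They are associative for more than two factors by the hexagon identities. Conjugation by \(U^1_{13}V^2_{23}\) maps \(j_1(x)\otimes1\) and \(j_2(y)\otimes1\) to \(\beta(x)_{13}\) and \(\hat\beta(y)_{23}\).

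For faithful covariant representations of \(X_1\) and~\(X_2\), the twisted tensor product is \(X_1\boxtimes X_2=j_1(X_1)\cdot j_2(X_2)\). It does not depend on the representations. If closed subspaces \(Y_1\subseteq X_1\) and \(Y_2\subseteq X_2\) satisfy the Podle\'s conditions for \(\beta\) and~\(\hat\beta\), respectively, then \cite[Lemma~3.20]{MRW14} gives
\begin{equation}
\label{eq:subspaces}
j_1(Y_1)\cdot j_2(Y_2)=j_2(Y_2)\cdot j_1(Y_1).
\end{equation}

\subsection{The quantum exponential function}
\label{app:qexp}

The results here are from~\cite{Wor}; see \cite[Section~2]{DJM} for the use of form sums. For \(x>0\), let
\[
F(x)=\exp\biggl(\frac1{2\pi i}\int_0^\infty\log(1+t^{-2\pi/\hbar})\frac{\diff t}{t+x^{-1}}\biggr).
\]
This function has modulus~\(1\). The function \(v\mapsto F(e^v)\) extends holomorphically and without zeros to \(\lvert\operatorname{Im}v\rvert<\pi\), and \(\lvert F(e^{v+i\hbar/2})\rvert^2=1+e^v\) for \(v\in\R\). There is a constant \(c\neq0\) such that, uniformly for \(\lvert\operatorname{Im}v\rvert\le\hbar/2\),
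\begin{equation}
\label{eq:asymptotic}
\lim_{\operatorname{Re}v\to-\infty}F(e^v)=1,\qquad
\lim_{\operatorname{Re}v\to+\infty}e^{iv^2/2\hbar}F(e^v)=c.
\end{equation}
Let \(S\) and~\(T\) be strictly positive self-adjoint operators with \(S^{it}TS^{-it}=e^{\mp\hbar t}T\). Then
\begin{equation}
\label{eq:qexp_sum}
F(T)^{\mp1}\,S\,F(T)^{\pm1}=S\boxplus\exp(\log S+\log T).
\end{equation}
The two choices of sign are related by complex conjugation. If \(S^{it}TS^{-it}=e^{-\hbar t}T\), then
\begin{equation}
\label{eq:qexp_mult}
F(T\boxplus S)=F(T)F(S).
\end{equation}

\begin{thebibliography}{99}

\bibitem{BSV} S. Baaj, G. Skandalis and S. Vaes, \emph{Non-semi-regular quantum groups coming from number theory}, Comm. Math. Phys. \textbf{235} (2003), 139--167.

\bibitem{DJM} K. De Commer, G. Janssens and W. Malfait, \emph{Haar measure for totally positive split real semisimple quantum groups of classical type}, arXiv:2610.13213.

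\bibitem{DK} K. De Commer and J. Krajczok, \emph{Braided tensor product of von Neumann algebras}, arXiv:2412.17444.

\bibitem{DSSV} K. De Commer, G. Schrader, A. Shapiro and C. Voigt, \emph{Quantum \(SL^+(N,\R)\) as a locally compact quantum group}, arXiv:2512.21579.

\bibitem{Ip} I. C.-H. Ip, \emph{Representation of the quantum plane, its quantum double and harmonic analysis on \(GL_q^+(2,R)\)}, arXiv:1108.5365.

\bibitem{KKS} M. Kalantar, P. Kasprzak and A. Skalski, \emph{Open quantum subgroups of locally compact quantum groups}, arXiv:1511.03952.

\bibitem{KKhS} P. Kasprzak, F. Khosravi and P. M. So\l tan, \emph{Integrable actions and quantum subgroups}, arXiv:1603.06084.

\bibitem{KS} P. Kasprzak and P. M. So\l tan, \emph{Quantum groups with projection on von Neumann algebra level}, arXiv:1410.1405.

\bibitem{KrS} J. Krajczok and P. M. So\l tan, \emph{Braided quantum \(\mathrm{SU}(2)\) group -- a case study}, arXiv:2604.14937.

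\bibitem{KV00} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.

\bibitem{KV03} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem{MVD} A. Maes and A. Van Daele, \emph{Notes on compact quantum groups}, arXiv:math/9803122.

\bibitem{MRW14} R. Meyer, S. Roy and S. L. Woronowicz, \emph{Quantum group-twisted tensor products of \(\Cst\)-algebras}, Internat. J. Math. \textbf{25} (2014), 1450019.

\bibitem{MRW16} R. Meyer, S. Roy and S. L. Woronowicz, \emph{Quantum group-twisted tensor products of \(\Cst\)-algebras II}, arXiv:1501.04432.

\bibitem{MRW17} R. Meyer, S. Roy and S. L. Woronowicz, \emph{Semidirect products of \(\Cst\)-quantum groups: multiplicative unitaries approach}, arXiv:1603.02643.

\bibitem{Roy} S. Roy, \emph{Braided quantum groups and their bosonizations in the \(\Cst\)-algebraic framework}, arXiv:1601.00169.

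\bibitem{Sid} Z. \v Sid\'ak, \emph{Rectangular confidence regions for the means of multivariate normal distributions}, J. Amer. Statist. Assoc. \textbf{62} (1967), 626--633.

\bibitem{Tak} M. Takesaki, \emph{Conditional expectations in von Neumann algebras}, J. Funct. Anal. \textbf{9} (1972), 306--321.

\bibitem{Wor} S. L. Woronowicz, \emph{Quantum exponential function}, Rev. Math. Phys. \textbf{12} (2000), 873--920.

\bibitem{WZ} S. L. Woronowicz and S. Zakrzewski, \emph{Quantum `\(ax+b\)' group}, Rev. Math. Phys. \textbf{14} (2002), 797--828.

\end{thebibliography}

\end{document}
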